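\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf P^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bG}{\mathbf G}
\newcommand{\Wl}{W_{\mathrm{last}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}

\title{The MMP for moduli of sheaves on noncommutative planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Bridgeland wall crossing gives the Mori chamber decomposition of the moduli space of semistable sheaves of any class on any noncommutative projective plane. The walls and the nef cone do not depend on the plane. The effective cone does, and it is governed by the product of the rank and the order of the plane. In particular, the deformed Hilbert schemes of $n\geq2$ points are weak Fano and never Fano.
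\end{abstract}

\section*{Introduction}

A moduli space of sheaves on a surface acquires birational models when Gieseker stability is replaced by Bridgeland stability. For $\PP$ the relevant stability conditions form an upper half plane with coordinates $(s,t)$. The potential walls for a class of slope $\mu$ are the vertical line $s=\mu$ and nested semicircles on both sides of it. Such a wall is \emph{actual} if the semistable objects on its two sides differ. Arcara, Bertram, Coskun and Huizenga \cite{ABCH} predicted that for $\Hilb^n\PP$ the actual walls on the left match the stable base locus walls of the effective cone.

The general deformation of $\Hilb^n\PP$ is a moduli space of rank one sheaves over a Sklyanin algebra \cite{NS,Hi}. Li and Zhao \cite{LZ1} established the correspondence of walls for $\Hilb^n\PP$ and for these deformations. When the automorphism $\sigma$ defining the algebra has infinite order and $n\geq3$, their main theorem matches the semicircles on both sides with the walls of a symmetric effective cone. Following \cite{BMW,CHW,Wo}, they later treated all primitive classes on the commutative plane \cite{LZ2}. This leaves two questions.
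\begin{enumerate}
\item Does wall crossing run the minimal model program for every class on every noncommutative plane?
\item Which part of the birational geometry depends on the plane?
\end{enumerate}

We answer both. A \emph{noncommutative plane} is a category $X=\text{qgr-}S$, where $S$ is any quadratic Artin--Schelter regular algebra of dimension three over $\mathbb C$. Its cubic curve may be singular or non-reduced. It has an \emph{order} $m\in\{1,2,\dots,\infty\}$, which for a Sklyanin algebra is the order of $\sigma^3$. One has $m=1$ exactly for $\PP$.

Write classes as Chern characters $v=(r,c,d)$. We say that $v$ has \emph{positive height} if $r>0$ and $v$ lies strictly above the Dr\'ezet--Le Potier curve, or if $r=0$ and $c\geq3$. For all other classes the Gieseker moduli space $M_X(v)$ is empty or has Picard number at most one, by Proposition \ref{invariance}, so there is nothing to decompose. We do not assume that $v$ is primitive. A \emph{Mori chamber} is a region of divisors whose section rings define the same birational map. The edges of the effective cone count as walls.

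\begin{theorem}[Proposition \ref{factorial}, Theorems \ref{left} and \ref{right}]\label{main}
Let $X$ have order $m$ and let $v$ have positive height. Then $M=M_X(v)$ is an irreducible, locally factorial projective variety of Picard number two, and $H=-\frac13K_M$ is nef.
\begin{enumerate}
\item The actual walls for $v$ and the nef cone of $M$ are the same as on $\PP$.
\item The actual walls to the left of the vertical line (all actual walls, if $r=0$) correspond bijectively to the Mori walls on one side of $H$. These are also the stable base locus walls on that side. In each chamber the model is the Bridgeland moduli space, and the stable base locus is the set of destabilized sheaves.
\item The other side of $H$ is as follows.
\begin{enumerate}
\item If $r=0$, then $H$ spans an edge of the effective cone.
\item If $0<rm\leq2$, then $H$ contracts a divisor, which spans an edge of the effective cone.
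\item If $r>0$ and $rm\geq3$, then crossing the vertical line is a flop when the line is an actual wall, and an isomorphism otherwise. The actual walls in the whole half plane correspond bijectively to the Mori walls of the whole effective cone. For $m=\infty$ these are also the stable base locus walls.
\end{enumerate}
\end{enumerate}
\end{theorem}

Cones for different planes are compared by means of determinant line bundles. In case 3(c) with $m$ finite, we do not decide whether two Mori chambers coming from the right of the vertical line can have the same stable base locus on $M$.

For $\Hilb^nX=M_X(1,0,-n)$, let $\Delta$ be the class corresponding to the divisor of non-reduced subschemes of $\PP$.

\begin{theorem}[Section \ref{hilb}]\label{mainhilb}
Let $n\geq2$. For every $X$, the nef cone of $\Hilb^nX$ is spanned by $H$ and $(n-1)H-\frac\Delta2$, and $\Hilb^nX$ is weak Fano but not Fano.

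If $m\leq2$, the effective cone and its Mori chambers are those of $\Hilb^n\PP$. If $m\geq3$, they are symmetric under $\Delta\mapsto-\Delta$, the vertical wall is a flop, and an actual wall with center $\pm(y+\frac32)$ corresponds to $yH\pm\frac\Delta2$.
\end{theorem}

This extends the main theorem of \cite{LZ1} and also corrects the picture given there. The arXiv version of that paper asserts that, for $\sigma$ of infinite order, the vertical wall contracts no curve and $\Hilb^nX$ is Fano. Remark \ref{correction} explains the discrepancy.

\begin{theorem}[Section \ref{mds}]\label{mainmds}
Let $v$ have positive height. If $r>0$ or $m<\infty$, then $M_X(v)$ is a Mori dream space. If $r=0$ and $S$ is a Sklyanin algebra with $\sigma$ of infinite order, it is not.
\end{theorem}

The use of quiver GIT, of the vanishing of $\Ext^2$, and of the asymmetry of the Euler form comes from \cite{ABCH,LZ1,LZ2}. We add three ingredients. An equivariant form of Ehresmann's theorem transfers numerical information from $\PP$ to every plane, also for singular moduli spaces. An identity of Kac \cite{Kac} controls the unstable loci for non-primitive classes. Restriction to the anticanonical cubic shows that every actual wall destabilizes a sheaf, which is what makes a Mori wall a base locus wall.

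Smooth families of moduli spaces over noncommutative planes go back to Nevins and Stafford \cite{NS}, and Rains \cite{Ra} has irreducibility results on more general noncommutative surfaces. For the plane of the Weyl algebra and rank one, Finkelberg, Ginzburg, Ionov and Kuznetsov \cite{FGIK} proved that the Gieseker space is a small resolution of the Uhlenbeck space. This is the closest precedent for case 3(c). On $\PP$, Goller and Lin \cite{GL} describe the exceptional loci of wall crossings by extensions.

\section{Background Material}

\subsection{Review: noncommutative planes}

By \cite[Theorem 4.4]{IMa} we may assume, without changing $X$, that $S$ is Calabi--Yau. Objects of $X$ are called sheaves. We use the following facts from \cite{ATV1,ATV2,BP,NS}.

\medskip\noindent(S1) The category $X$ is noetherian and $\Ext^i(F,G)\simeq\Ext^{2-i}(G,F(-3))^*$. Each triple $\cO(k-1),\cO(k),\cO(k+1)$ is a full strong exceptional collection. This identifies $K(X)$ with $K(\PP)$, together with the Euler form. For classes $a=(r_a,c_a,d_a)$ and $b$,
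\begin{equation}\label{skew}
\chi(a,b)-\chi(b,a)=3(r_ac_b-r_bc_a).
\end{equation}
Torsion sheaves have $c\geq0$. A nonzero sheaf with $r=c=0$ is called zero-dimensional. It has finite length and class $\ell p$, where $p=(0,0,1)$ and $\ell>0$ is its multiplicity. Slope stability and Gieseker stability have their usual properties.

For torsion-free $F$, the quotient $F^{**}/F$ is zero-dimensional, and $\Ext^1(T,F)=\Hom(T,F^{**}/F)$ for zero-dimensional $T$. We call $F$ a \emph{bundle} if $F=F^{**}$. The derived dual is an anti-equivalence onto the derived category of the opposite plane $X^{op}$.

\medskip\noindent(S2) There is a normal element $g\in S_3$ such that $S/gS$ is the twisted coordinate ring of a plane cubic $E$ with an automorphism $\sigma$. For $\PP$ we take $S$ commutative and $E$ any smooth cubic. Derived restriction sends $F$ to a perfect complex $F_E$, and $\cO(k)_E$ is a line bundle with the multidegree of $\cO_E(k)$. In particular $\det F_E$ is constant in families.

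The curve $E$ is anticanonical: there is a natural triangle $G(-3)\to G\to G_E$. Write $\Ext^i_E(F,G)$ for $\Ext^i_E(F_E,G_E)$. Adjunction and Serre duality give exact sequences
\begin{equation}\label{res}
\Ext^i(F,G)\to\Ext^i_E(F,G)\to\Ext^{1-i}(G,F)^* .
\end{equation}

\noindent(S3) The order $m$ of $X$, and of $X^{op}$, is the order of $\sigma^3$. The simple zero-dimensional sheaves are the points $P_x$ for $x\in E$, of multiplicity one, and the finite-dimensional simple modules over $S[g^{-1}]_0$. We say that the latter lie \emph{off} $E$. If $m=\infty$ there are none. Otherwise $S[g^{-1}]_0$ is an Azumaya algebra of degree $m$ over an affine surface, so they have multiplicity $m$ and form a two-dimensional family. See \cite[Theorem 7.3]{ATV2} and \cite{IMo}.

For torsion-free $F$, the sheaf $F_E$ is locally free at $x$ if and only if $\Ext^1(F,P_x)=\Ext^1(P_x(3),F)^*$ vanishes.

\medskip\noindent(S4) Let $L=\cO_E(1)$, and let $L'$ be a line bundle of the same multidegree which embeds $E$ as a plane cubic. In suitable bases, the kernel of
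\[H^0(L)\otimes H^0(L')\to H^0(L\otimes L')\]
is the space of relations of a noncommutative plane \cite{BP,VdB}. The choice $L'=\sigma^*L$ gives $X$, and $L'=L$ gives $\PP$. These $L'$ form an open subset $\mathcal B$ of a coset of $\Pic^0E$. Thus $\mathcal B$ is a smooth connected curve with a nowhere vanishing vector field.

\subsection{Review: stability conditions and quiver regions}

For rational $s$, let $\cA_s$ be the tilt of $X$ at slope $s$. For $t>0$ put
\[Z_{s,t}(a)=-\left(d_a-c_az+\tfrac12r_az^2\right),\qquad z=s+it .\]
For a semicircle $W$ with center $x$ on the $s$-axis and radius $\rho$, put
\[\theta_W(a)=d_a-xc_a+\tfrac12(x^2-\rho^2)r_a .\]
If $\theta_W(a)=0$ and $(s,t)\in W$, then $Z_{s,t}(a)=(c_a-sr_a)(z-x)$. Let $\cA(k)$ be the heart consisting of the complexes
\[V_{-1}\otimes\cO(k-1)\to V_0\otimes\cO(k)\to V_1\otimes\cO(k+1)\]
in degrees $-2,-1,0$. These are the representations of a quiver with relations.

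\begin{proposition}\label{package}
The pairs $(Z_{s,t},\cA_s)$ extend to a continuous family of stability conditions on the upper half plane, with the support property for the form $c^2-2rd$. Moreover:
\begin{enumerate}
\item In the quiver region $|z-k|<1$, a rotation of the stability condition has heart $\cA(k)$.
\item The semistable objects $F\in\cA_s$ with $\theta_W(F)=0$ form an abelian category $\cP_W$ of finite length, independent of $(s,t)\in W$.
\item Call $W$ \emph{critical} for $a$ if $a$ is a sum of two non-proportional classes of objects of $\cP_W$. If $s$ is rational and $c_a-sr_a>0$, only finitely many critical semicircles meet a ray $\{s\}\times[t_0,\infty)$. For $t\gg0$, the (semi)stable objects of class $a$ are the Gieseker (semi)stable sheaves if $r_a\geq0$. If $r_a<0$, their cohomology sheaf $\mathcal H^0$ is zero or zero-dimensional.
\item The stable objects of phase one in $\cA_s$ are the simple zero-dimensional sheaves and the shifts $G[1]$ of slope-stable bundles of slope $s$.
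\end{enumerate}
\end{proposition}

\begin{proof}
This is the standard construction, carried out for Sklyanin algebras in \cite{LZ1}. A slope-stable sheaf has $\Ext^2(F,F)=0$, so $\chi(F,F)=r^2-(c^2-2rd)\leq1$. This is the Bogomolov inequality. Given it, the proofs for surfaces in \cite[Section 6]{MS} use only (S1), except where skyscraper sheaves serve to compare different values of $s$. We replace that step as follows.

The form $c^2-2rd$ is negative on every $\ker Z_{s,t}$. By \cite[Appendix A]{BMS}, the condition at one rational point therefore extends to a family over the half plane, and the $\cO(k)$, being primitive and isotropic, remain stable throughout. In a quiver region this forces statement 1, as in \cite[Proposition 7.5]{ABCH}. Hence the families obtained from different rational points agree in the quiver regions, and so everywhere.
\end{proof}

Order the classes of nonzero objects of $\cP_W$ by
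\[a\prec b\iff r_ac_b-r_bc_a>0\iff\chi(a,b)>\chi(b,a).\]
Two such classes are tied exactly when they are proportional. For a fixed class, write $W^+$ and $W^-$ for its potential walls just outside and just inside $W$. Differentiating the phases in $t$ shows that $F\in\cP_W$ is stable on $W^+$ if and only if $A\prec F$ for all proper nonzero subobjects $A$ in $\cP_W$. For $W^-$ the order is reversed, and for semistability ties are allowed.

Every semicircle meets a quiver region. By \cite{Ki}, the stack of objects of $\cP_W$ of class $v$ is thus a quotient $\fM_W(v)=[Y/\bG]$, where $\bG=\prod GL(V_i)$ and $Y$ is a GIT semistable locus. It has a projective moduli space $M_W(v)$. All these stacks are open in the stack of complexes on $X$.

Let $v^\perp$ be the space of rational linear forms on $K(X)$ that vanish on $v$. For $\theta=\chi(w,-)\in v^\perp$, put
\[\lambda(\theta)=\det\RHom(w,\mathcal F)^{-1},\]
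where $\mathcal F$ is the universal object. On $\cA(k)$ this is $\bigotimes(\det V_i)^{-\theta(e_i)}$, where the $e_i$ are the simple objects. We recall three consequences of GIT.
\begin{itemize}
\item The class $\lambda(\theta_W)$ descends to an ample class on $M_W(v)$.
\item If $W$ is not critical, every $\lambda(\theta)$ descends.
\item If $F$ has a subobject $A$ in $\cP_W$ with $\theta(A)>0$, then all sections over $\fM_W(v)$ of positive multiples of $\lambda(\theta)$ vanish at $F$.
\end{itemize}

For $v=(r,c,d)$, set
\[\kappa(a)=rc_a-cr_a,\qquad H=\lambda(\kappa),\qquad D_W=\lambda(\theta_W).\]
Expanding $\det\RHom(\mathcal F,\mathcal F)$ in the $\det V_i$ and using \eqref{skew} gives
\begin{equation}\label{canonical}
\det\RHom(\mathcal F,\mathcal F)=-3H .
\end{equation}
The \emph{left semicircles} for $v$ are those with $\theta_W(v)=0$ on which $c-sr>0$. They are nested. Moving $W$ outward adds a positive multiple of $\kappa$ to $\theta_W$.

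\section{Destabilizing Walls}

In the next two lemmas, $\mathcal C$ is either $\cP_W$ or the category of slope-semistable torsion-free sheaves of a fixed slope. Subobjects are required to have their quotient in $\mathcal C$. For objects of a given class, only finitely many classes of subobjects occur, by the quiver description.

\begin{lemma}\label{ext}
For $F,G\in\mathcal C$ and $i\neq0,1$, we have $\Ext^i(F,G)=\Ext^i_E(F,G)=0$.
\end{lemma}

\begin{proof}
By Serre duality and \eqref{res}, it suffices to show that $\Hom(F,G(-3)[j])=0$ for $j\leq0$. For slope-semistable sheaves this is clear. For $\cP_W$ we use the monotonicity of phases, in the spirit of \cite{LZ2,Li}.

The central charge of a stable object is a polynomial in $z$ with only real roots. Its argument is therefore non-increasing in $s$, and strictly decreasing unless $r=c=0$. Fix $(s,t)\in W$, and let $\phi^+(s')$ be the largest phase of $G$ at $(s',t)$. The stable factors of $G$ at $(s',t)$ remain stable nearby. So the continuous function $\phi^+$ does not increase immediately to the right of any $s'$, and it strictly decreases to the right of $s$. Hence $\phi^+(s+3)<\phi^+(s)$. The left side is the largest phase of $G(-3)$ at $(s,t)$, and the right side is the phase of $F$.
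\end{proof}

\begin{lemma}\label{count}
The stack of objects of $\mathcal C$ of class $a$ is smooth of pure dimension $-\chi(a,a)$. The stack of filtered objects with prescribed classes of factors is smooth, with irreducible fibers, over the product of the stacks of factors. Among objects of class $a+b$, those with a subobject of class $a$ have codimension at least $-\chi(a,b)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{ext}. By the same lemma, extensions of $B$ by $A$ form a vector bundle stack of rank $-\chi(b,a)$ over the stack of pairs $(A,B)$. Iteration gives the second claim. The stack of extensions has dimension $-\chi(a+b,a+b)+\chi(a,b)$, and taking the middle term is a representable morphism.
\end{proof}

\begin{proposition}\label{invariance}
Fix $W$, a class $a$ with $\theta_W(a)=0$, and a quiver region meeting $W$. The semistable loci $Y$ for $X$ and for $\PP$ are $\bG$-equivariantly homeomorphic. Hence the two spaces $M_W(a)$ are homeomorphic, compatibly with the Chern classes of those $\lambda(\theta)$ that descend. The same holds for Gieseker moduli spaces.
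\end{proposition}

\begin{proof}
Vary the relations over the curve $\mathcal B$ of (S4). Let $\mathcal Y\to\mathcal B$ be the relative semistable locus and $q:\mathcal Y\to\mathcal M$ its good quotient. Then $\mathcal M$ is projective over $\mathcal B$. At a complex $F$, the fiberwise differential of the equations of $\mathcal Y$ has cokernel $\Ext^2(F,F)=0$. So $\mathcal Y$ is smooth over $\mathcal B$.

Let $\partial$ be a nowhere vanishing vector field on $\mathcal B$. Over each affine open subset of $\mathcal M$, we can lift $\partial$ to $\mathcal Y$ and make the lift invariant with the Reynolds operator. Patch these lifts with a partition of unity pulled back from $\mathcal M$. For each $\alpha\in\mathbb C$ we obtain a $\bG$-invariant $C^\infty$ lift of the real vector field defined by $\alpha\partial$.

Let $y\in\mathcal Y$ have closed orbit. The flow of the lift exists for some positive time on a neighborhood $O$ of $y$, hence on $\bG O$. The set $\bG O$ contains the whole fiber of $q$ through $y$. In the classical topology, $q$ sends closed invariant sets to closed sets \cite{Ne}. So $\bG O$ contains the preimage of a neighborhood of $q(y)$. As $\mathcal M$ is proper over $\mathcal B$, the flow exists for a uniform time over any compact subset of $\mathcal B$.

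Any two points of $\mathcal B$ are joined by finitely many trajectories of the fields $\alpha\partial$. The lifted flows give the equivariant homeomorphism. The bundles $\lambda(\theta)$ are defined by characters of $\bG$, so they correspond. For Gieseker spaces, take $W$ large.
\end{proof}

\emph{From now on $v$ has positive height}, $M=M_X(v)$, and $\fM$ is the corresponding stack. We put $\mu=c/r$ when $r>0$. We need the following results on $\PP$.

\medskip\noindent(P1) Non-empty Gieseker moduli spaces are irreducible. A stable sheaf of positive rank with $\chi(F,F)\geq0$ is exceptional. It is then determined by its slope, and its rank and degree are coprime. We have $\chi(v,v)<0$, and $\chi(e,v)<0$ if $e$ is an exceptional class of slope $\mu$. Every integral class on the ray of $v$ is the class of a semistable sheaf. If $r>0$, these classes and $v^\vee=(r,-c,d)$ have positive height. See \cite{DLP,LP} and \cite[Section 2]{CHW}.

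\medskip\noindent(P2) The variety $M_{\PP}(v)$ is unirational with rational singularities, and $\lambda:v^\perp\to\Pic(M_{\PP}(v))_{\mathbb Q}$ is an isomorphism \cite{Dr,LP,CHW}.

\medskip\noindent(P3) There is a left semicircle $\Wl$, the \emph{last wall}, such that semistable objects of class $v$ exist on the left semicircles outside it and on none inside it. The class $D_{\Wl}$ spans an edge of the effective cone. See \cite{CHW,Wo} and \cite[Theorem 0.1]{LZ2}.

\begin{corollary}\label{transfer}
On every plane $X$, the space $M$ is irreducible and normal, and $\lambda$ identifies $v^\perp$ with $\Pic(M)_{\mathbb Q}=N^1(M)_{\mathbb Q}$. Semistable objects of class $v$ exist outside $\Wl$ and not inside it. The critical semicircles, and the set of classes of slope-semistable sheaves, do not depend on $X$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{invariance}. The semistable locus is smooth and connected, which gives the first claim. By (P2), $H^1(\cO)=H^2(\cO)=0$ on $M_{\PP}(v)$. So $b_1=0$ and $c_1\circ\lambda:v^\perp\to H^2(M,\mathbb Q)$ is an isomorphism, first for $\PP$ and then for $X$. This computes the Picard group. The remaining claims concern non-emptiness. For the last one, note that the classes of slope-semistable sheaves are the sums of classes of Gieseker semistable sheaves of a common slope.
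\end{proof}

\section{Wall Crossing and Birational Models}

\subsection{Semistable objects on a wall}

Write $\langle a,b\rangle=\chi(a,b)+\chi(b,a)$.

\begin{lemma}\label{inner}
An object of $\cP_W$, of any class, which is stable on $W^-$ deforms to objects stable on $W$.
\end{lemma}

\begin{proof}
Otherwise there is a non-empty open family of objects $F$, stable on $W^-$, with sequences $0\to A\to F\to B\to0$ in $\cP_W$ of fixed nonzero classes $a,b$. Lemma \ref{count} gives $\chi(a,b)\geq0$. Stability on $W^-$ gives $a\succ b$, so $\chi(b,a)>0$. A nonzero map $B\to A$ then yields a nonzero nilpotent endomorphism of $F$, which is impossible.
\end{proof}

\begin{lemma}\label{kac}
Suppose that $\cP_W$ contains a stable object of class $v$. If $v=a+b$, where $a,b$ are the classes of nonzero objects $A,B\in\cP_W$, then $\langle a,b\rangle<0$.
\end{lemma}

\begin{proof}
Let the distinct stable factors of $A\oplus B$ have classes $u_i$ and multiplicities $n_i$. Let $x_in_i$ be their multiplicities in $A$. There are no nonzero maps between distinct stable objects of $\cP_W$, so
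\begin{equation}\label{neg}
\chi(u_i,v)\leq0,\qquad\chi(v,u_i)\leq0,\qquad\chi(u_i,u_j)\leq0\quad(i\neq j).
\end{equation}
Hence every term is non-positive in Kac's identity
\[\langle a,b\rangle=\sum_ix_i(1-x_i)n_i\langle u_i,v\rangle+\sum_{i<j}(x_i-x_j)^2n_in_j\langle u_i,u_j\rangle ,\]
which one checks by expanding. If $a$ is proportional to $v$, the lemma follows from $\chi(v,v)<0$. Otherwise the $u_i$ are not all proportional and the $x_i$ are not all equal. So some pair has $x_i\neq x_j$ with $u_i,u_j$ non-proportional. For that pair $\langle u_i,u_j\rangle<0$, because $\chi(u_i,u_j)\neq\chi(u_j,u_i)$.
\end{proof}

\begin{lemma}\label{sameslope}
Let $v=a+b$. Suppose that $a,b$ are integral classes on the ray of $v$, or that $r>0$ and they are classes of slope-semistable sheaves of slope $\mu$. Then $\chi(a,b)\leq-2$.
\end{lemma}

\begin{proof}
If $r=0$, then $-\chi(a,b)=c_ac_b\geq2$. If $r>0$, the second hypothesis includes the first, and by Corollary \ref{transfer} we may work on $\PP$. Put $\gamma_u=\frac12\mu^2-d_u/r_u$. For classes of slope $\mu$ we have $\chi(u,u')=r_ur_{u'}(1-\gamma_u-\gamma_{u'})$. Assume that $\gamma_a\leq\gamma_v\leq\gamma_b$.

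Suppose $\chi(a,a)<0$. Then
\[-2\chi(a,b)=-\tfrac{r_b}{r_a}\chi(a,a)-\tfrac{r_a}{r_b}\chi(b,b)\geq2,\]
with equality only if $a=b$ and $\chi(a,a)=-1$. In that case $M_{\PP}(a)$ would be a smooth rational surface of Picard number two. It would have $K^2=8$, whereas $K$ is divisible by $3$ by \eqref{canonical}.

Suppose $\chi(a,a)\geq0$. By (P1) there is an exceptional class $e$ of slope $\mu$, with $\gamma_e\leq\gamma_a$ and $r_e\mid r_a$. Since $\chi(e,v)<0$, also $\chi(e,b)<0$. Hence $-\chi(a,b)\geq-\frac{r_a}{r_e}\chi(e,b)\geq1$. Equality throughout forces $a=e$. But then $-\chi(a,b)=1-\chi(e,v)\geq2$.
\end{proof}

\begin{proposition}\label{codim}
Let $W$ be a left semicircle outside $\Wl$. Then $\fM_W(v)$ is irreducible and contains stable objects. The objects in it which are not Gieseker stable sheaves have codimension at least two.
\end{proposition}

\begin{proof}
If $W$ is not critical, the non-stable objects have codimension at least two by Lemmas \ref{count} and \ref{sameslope}. If $W$ is critical, apply this to $W^-$ and use Lemma \ref{inner} to obtain stable objects on $W$.

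An object that is not stable on $W^+$ has a proper subobject of class $a\succeq v$. Put $b=v-a$. If $a\succ v$, then
\[-2\chi(a,b)=3\kappa(a)-\langle a,b\rangle\geq4\]
by Lemma \ref{kac}. If $a$ is proportional to $v$, Lemma \ref{sameslope} applies. So these objects have codimension at least two. Induction on the number of critical semicircles outside $W$ proves the last claim. Irreducibility follows from that of $\fM$.
\end{proof}

\subsection{Line bundles and their sections}

\begin{proposition}\label{factorial}
The variety $M$ is locally factorial with canonical singularities, $K_M=-3H$, and $H$ is nef.
\end{proposition}

\begin{proof}
The non-stable locus has codimension at least two in $Y$. Invariant functions extend across it, so the same holds in $M$. A Weil divisor on $M$ therefore defines a $\bG/\mathbb C^\times$-line bundle on the smooth variety $Y$. As in \cite{Dr}, it suffices by Kempf's descent lemma to show that the stabilizer of each polystable sheaf $\bigoplus F_j$ acts trivially on the fiber.

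It is enough to check this for the torus that scales the stable summands $F_j$. Let $F_j$ have class $k_jv_0$, with $v_0$ primitive. The weight of the torus is constant as the $F_j$ vary in their connected stacks of semistable sheaves. So we may take $F_j=F_0^{\oplus k_j}$, with $F_0$ stable of class $v_0$. The stabilizer is then a projective linear group, which has no nontrivial characters.

The formula for $K_M$ is \eqref{canonical}. The singularities are rational \cite{Bou} and $K_M$ is Cartier, so they are canonical. The ray of $H$ is the limit of the ample rays of $D_W$ as $W$ grows.
\end{proof}

\begin{proposition}\label{models}
Let $W$ be a left semicircle, equal to or outside $\Wl$, with $\theta_W$ rational.
\begin{enumerate}
\item The stable base locus of $D_W$ on $M$ consists of the sheaves that are not semistable on $W$.
\item If $W\neq\Wl$, then $\operatorname{Proj}\bigoplus_kH^0(M,kD_W)=M_W(v)$, a normal variety birational to $M$. For non-critical $W$ it is $\mathbb Q$-factorial, and smooth if $v$ is primitive.
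\item The class $D_{\Wl}$ spans an edge of the effective cone of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W'\neq\Wl$ be equal to or outside $W$. We claim that positive multiples of $D_W$ have the same sections on $\fM$ and on $\fM_{W'}(v)$. Sections on $\fM$ extend to $\fM_{W'}(v)$ by Proposition \ref{codim}.

For the converse we move outward, one critical semicircle $W_1$ at a time. We must extend a section from $\fM_{W_1^-}(v)$ to $\fM_{W_1}(v)=[Y/\bG]$, where $\theta_W=\theta_{W_1}-y\kappa$ with $y>0$. Cover $Y$ by affine sets $Y_f$, where $f$ is a section of a multiple of $D_{W_1}$. On $Y_f$, semistability on $W_1^-$ is GIT semistability for $\lambda(-\kappa)$. Up to a power of $f$, our section is a section of a positive multiple of the polarization on the corresponding Proj. A high power of it is therefore regular on $Y_f$. By normality, so is the section itself. This proves the claim.

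The claim identifies the Proj in 2. By Proposition \ref{codim}, $M\dashrightarrow M_W(v)$ is a birational contraction. So the class group of $M_W(v)$ is rationally spanned by the $\lambda(\theta)$, which descend when $W$ is not critical. If moreover $v$ is primitive, all objects are stable and $M_W(v)$ is smooth.

For 1, if a sheaf $F$ is semistable on $W$, some section on $\fM_W(v)$ is nonzero at $F$. We restrict this section to $\fM_{W^+}(v)$ and extend it to $\fM$. If $F$ is not semistable on $W$, it is destabilized on some $W_1$ outside $W$, by a subobject $A$ in $\cP_{W_1}$ with $\kappa(A)<0$. Then $\theta_W(A)>0$. Every section extends to $\fM_{W_1}(v)$ and hence vanishes at $F$.

For 3, the class $D_{\Wl}$ is semiample on $M_{\Wl^+}(v)$. By the claim it is effective on $M$, and it is big if and only if its top self-intersection on $M_{\Wl^+}(v)$ is nonzero. That number vanishes for $\PP$ by (P3), and so for $X$ by Proposition \ref{invariance}.
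\end{proof}

\subsection{Walls on the Left}

A wall could conceivably destabilize only complexes that were created at larger walls. The base locus on $M$ would then not change there. We exclude this by restricting to $E$.

If $F$ has only scalar endomorphisms and $F_E\neq0$, then
\begin{equation}\label{traceless}
\operatorname{im}\big(\Ext^1(F,F)\to\Ext^1_E(F,F)\big)=\ker\big(\operatorname{tr}:\Ext^1_E(F,F)\to H^1(\cO_E)\big).
\end{equation}
Indeed, the image has codimension at most one by \eqref{res}. It lies in the kernel because $\det F_E$ is constant, and the trace is nonzero because it is Serre dual to the identity.

\begin{lemma}\label{points}
\begin{enumerate}
\item Let $r_a>0$ and let $T$ be simple and zero-dimensional, of multiplicity $\ell$. The pairs $(F',f)$, with $F'$ slope-semistable of class $a+\ell p$ and $0\neq f:F'\to T$, form a smooth stack of dimension $-\chi(a,a)-r_a\ell$.
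\item Among slope-semistable sheaves $F$ of class $a$, those with $F_E$ not locally free have codimension at least $r_a$. Those with $\Ext^1(T,F)\neq0$ for some $T$ off $E$ have codimension at least $r_am-1$.
\item For a general stable sheaf $F$ of rank zero and positive degree, $\mathcal H^0(F_E)$ has finite support.
\end{enumerate}
\end{lemma}

\begin{proof}
The deformations of $(F',f)$ are governed by $\RHom(F',F)$, where $F=\ker f$. The obstruction space is dual to $\Hom(F,F'(-3))=0$. So the stack is smooth of dimension $-\chi(F',F)$, which proves 1.

If $\Ext^1(T,F)\neq0$, then $F$ is such a kernel, with $F'\subset F^{**}$. Rescaling $f$ does not change the kernel. So for fixed $T$ these $F$ have codimension at least $r_a\ell+1$. Letting $T$ vary as in (S3) proves 2.

For 3, let $F'$ be stable of rank zero and take $T=P_x$. The Harder--Narasimhan slopes $\chi/c$ of $\ker f$ are at least the slope of $F'$ minus one, so the obstruction space again vanishes. The stack of pairs now has the same dimension as the stack of the $F'$, while its fibers over that stack have positive dimension. Hence $\Hom(F',P_x)=0$ for general $F'$. Apply this to one point $x$ on each component of $E$.
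\end{proof}

\begin{lemma}\label{restriction}
A general Gieseker stable sheaf of positive rank restricts to a vector bundle on $E$ which is semistable with respect to $\cO_E(1)$.
\end{lemma}

\begin{proof}
The restriction is a bundle by Lemma \ref{points}. By \eqref{traceless}, the map $(F,N)\mapsto F_E\otimes N$, with $N\in\Pic^0E$, is a smooth map to the stack of bundles on $E$. Bundles of given rank and multidegree form an irreducible stack, since after a twist each is an extension of a line bundle by a trivial bundle. So it suffices to find one semistable bundle with these invariants. We adapt the usual Euclidean algorithm for curves of genus one; compare \cite{BK}.

Use the central charge $-\chi+i\cdot(\text{multiplicity})$ on $D^b(E)$. The sheaf $\cO_E$ is stable of phase $\frac12$, because the structure sheaves of lines and conics have $\chi=1$. It is thus a simple object of the heart with phases in $(-\frac12,\frac12]$. For $G$ in this heart, $\RHom(\cO_E,G)$ lies in degrees $0,1$ by Serre duality, and $\Hom(\cO_E,G)\otimes\cO_E\to G$ is injective in the heart. So the spherical twist in $\cO_E$, which is an autoequivalence \cite{ST}, preserves the heart. It acts on the central charge by a shear, and therefore preserves semistability. So does tensoring by $\cO_E(1)$.

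On the classes $r[\cO_E]+c([\cO_E(1)]-[\cO_E])$ of perfect complexes, these two functors act by $(r,c)\mapsto(r-3c,c)$ and $(r,c)\mapsto(r,c+r)$. Alternately arranging $|c|\leq\frac12|r|$ and $|r|\leq\frac32|c|$, we reach $r=0$ or $c=0$. Up to shift, such a class is represented by a sum of copies of $\cO_E$ or of the structure sheaf of a line section. Hence every class contains a semistable perfect complex. For positive rank, this is an even shift of a pure sheaf of finite projective dimension, that is, of a bundle.
\end{proof}

\begin{lemma}\label{corank}
Let $0\to A\to F\to B\to0$ be an extension of nonzero objects of $\mathcal C$, with extension class $\epsilon$ and $[F]=v$. Let $I\subset\Ext^1_E(F,F)$ be the image of the space of first order deformations of this sequence.
\begin{enumerate}
\item If $\kappa(A)>0$, or if $\kappa(A)=0$ and $r>0$, then $I$ has codimension at least two.
\item Suppose that $A$ and $B$ have only scalar endomorphisms, that $\Hom(A,B)=\Ext^1_E(A,B)=0$, and that $\epsilon_E\neq0$. Then $I$ is the kernel of the trace.
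\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be $H^1$ of the fiber of $\RHom(F_E,F_E)\to\RHom(A_E,B_E)$. This is the space of first order deformations of the restricted triangle. Lemma \ref{ext} gives exact sequences
\begin{gather*}
\Hom_E(A,B)\to V\to\Ext^1_E(F,F)\to\Ext^1_E(A,B)\to0,\\
\Ext^1_E(B,A)\to V\to\Ext^1_E(A,A)\oplus\Ext^1_E(B,B)\to0,
\end{gather*}
and likewise on $X$. The traces on $A$ and on $B$ cut out a subspace $V_0\subset V$ of codimension two. Deformations on $X$ restrict into $V_0$.

1. By Serre duality and \eqref{skew}, $\chi(A_E,B_E)=-3\kappa(A)$. If $\kappa(A)>0$, then $\Ext^1_E(A,B)$ has dimension at least three, and we are done. Let $\kappa(A)=0$. If $\Ext^1_E(A,B)\neq0$, then the image of $V$ is a proper subspace. The trace is nonzero on it, since it contains $H^1(\cO_E)\cdot\mathrm{id}$, and the trace vanishes on $I$. If $\Ext^1_E(A,B)=0$, then $\Hom_E(A,B)=0$ too, so $V=\Ext^1_E(F,F)$ and $I\subset V_0$.

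2. By \eqref{res}, $\Ext^1(B,A)\to\Ext^1_E(B,A)$ is surjective. Together with \eqref{traceless} and the second sequence, this shows that the deformations on $X$ fill $V_0$. The map $V\to\Ext^1_E(F,F)$ is surjective. An element $h\in\Hom_E(A,B)$ gives an element of its kernel whose trace on $A$ is $\pm\operatorname{tr}(\epsilon_E\circ h)$. By Serre duality on $E$, this is nonzero for some $h$. So the kernel is not contained in $V_0$, and $I$ has codimension at most one. Finally, $I$ lies in the kernel of the trace.
\end{proof}

\begin{proposition}\label{sheaf}
Let $W$ be a critical left semicircle outside $\Wl$. Some Gieseker semistable sheaf $F$ of class $v$ is semistable on $W$ and unstable on $W^-$. If $r>0$, one can take $F$ slope-stable with $F_E$ locally free.
\end{proposition}

\begin{proof}
Among the decompositions $v=a+b$ into non-proportional classes of objects of $\cP_W$, choose one with $\langle a,b\rangle$ maximal. Label it so that $a\prec v\prec b$. Let $(A,B)$ be general in a component of $\fM_W(a)\times\fM_W(b)$. We first verify the hypotheses of Lemma \ref{corank}(2). Steps 1 and 2 are modeled on the theory of general quiver representations \cite{Kac,Sch}.

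\smallskip\emph{Step 1: $A$ and $B$ are stable on $W^+$.} Suppose that the general $B$ has a proper subobject of class $b_1\succeq b$, and put $b_2=b-b_1$. Lemma \ref{count} gives $\chi(b_2,b_1)\geq\chi(b_1,b_2)\geq0$, so $\langle b_1,b_2\rangle\geq0$. After exchanging the two names if necessary, $b_2$ is not proportional to $v$. Lemma \ref{kac} gives $\langle b_1,a+b_2\rangle<0$, so $\langle a,b_1\rangle<0$. Then
\[\langle a+b_1,b_2\rangle=\langle a,b\rangle-\langle a,b_1\rangle+\langle b_1,b_2\rangle>\langle a,b\rangle,\]
contradicting maximality. The same argument applies to $A$.

\smallskip\emph{Step 2: $\Hom(A,B)=0$.} Every object of $\cP_W$ has a filtration whose factors are stable on $W^-$ and weakly increasing for $\prec$. Deform the factors, using Lemmas \ref{count} and \ref{inner}. We find that the general $A$ and $B$ have weakly increasing filtrations by objects stable on $W$. The non-rigid factors move, so we may assume that any common factor $R$ of $A$ and $B$ is rigid. It suffices to show that there is no such $R$.

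Let $u=[R]$. Then $\chi(u,u)=1$, so $u$ is not proportional to $v$. Suppose $u\succ v$. If another stable factor had class $u'\succeq u$, then $u$ would be a non-negative combination of $v$ and $u'$, and \eqref{neg} would give $\chi(u,u)\leq0$. So $R$ is the last factor of the general $A$. Lemma \ref{count} gives $\chi(a-u,u)\geq0$, hence $\chi(a,u)>0$. Since $v$ is a positive combination of $a$ and $u$, we get $\chi(v,u)>0$, contradicting \eqref{neg}. If $u\prec v$, then in the same way $R$ is the first factor of $B$, and $\chi(u,b)>0$ gives the contradiction $\chi(u,v)>0$.

\smallskip\emph{Step 3: $\Ext^1_E(A,B)=0$.} By Step 1 and repeated use of Lemma \ref{inner}, the general $A$ and $B$ remain stable as $t\to\infty$. From $a\prec v$ we get $r_a(c-sr)>r(c_a-sr_a)\geq0$, so $r_a>0$. By Lemma \ref{restriction}, $A_E$ is a semistable bundle. If $r_b>0$, then $B_E$ is a semistable bundle of larger slope. If $r_b\leq0$, then $\mathcal H^0(B_E)$ has finite support, by Lemma \ref{points}(3) or Proposition \ref{package}(3). In all cases
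\[\Ext^1_E(A,B)^*=\Hom(\mathcal H^0(B_E),A_E)=0 .\]

\emph{Step 4: the general extension.} By Step 2 and \eqref{res}, $\Ext^1(B,A)$ surjects onto $\Ext^1_E(B,A)$, which has dimension $-3\kappa(a)>0$. So a general extension has $\epsilon_E\neq0$. Let $\fE$ be the smooth irreducible stack of extensions over our component. By Lemma \ref{corank}(2), at a general point its tangent space maps onto a hyperplane in $\Ext^1_E(F,F)$. Every $F$ in this family is semistable on $W$ and unstable on $W^-$.

Suppose that the general $F$ is not Gieseker semistable. Then there is a semicircle $W_1$, equal to or outside $W$, on which it is semistable and has a subobject $A'$ of fixed class with $\kappa(A')>0$. By generic smoothness, at a general point $A'$ follows every first order deformation of $F$ along $\fE$. This contradicts Lemma \ref{corank}(1). If $r>0$, the same argument applies to a saturated subsheaf of slope $\mu$ and smaller rank, so the general $F$ is slope-stable.

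Finally let $r>0$. The map $(F,N)\mapsto F_E\otimes N$, from $\fE\times\Pic^0E$ to the stack of perfect sheaves on $E$, is surjective on tangent spaces at a general point. The target is smooth there by Lemma \ref{ext}, so the map is open near that point. By Lemma \ref{points}(2), $F_E$ is a limit of bundles. Hence $F_E$ is a bundle for general $F$ in $\fE$.
\end{proof}

\begin{theorem}\label{left}
The actual walls among the left semicircles are $\Wl$ and the critical semicircles outside it. They do not depend on $X$. The map $W\mapsto D_W$ sends them bijectively to the Mori walls between $H$ (excluded) and the edge $D_{\Wl}$ (included). These are also the stable base locus walls in that range.
\end{theorem}

\begin{proof}
The rays of the $D_W$ sweep out this range. Between consecutive critical semicircles the semistable objects do not change. By Proposition \ref{models}, neither do the model and the stable base locus.

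At a critical semicircle outside $\Wl$, both the semistable objects and the stable base locus change, by Propositions \ref{sheaf} and \ref{models}. In the interior of a Mori chamber the stable base locus is constant, since it is the union of the indeterminacy locus and the exceptional divisors of the map to the model. So the Mori chamber changes as well. Independence of $X$ is Corollary \ref{transfer}.
\end{proof}

If $r=0$, then on $\PP$ a multiple of $H$ defines the support morphism, whose fibers have positive dimension \cite{LP}. By Proposition \ref{invariance}, $H^{\dim M}=0$ on every plane. So the nef class $H$ spans the other edge of the closed effective cone. This completes Theorem \ref{main} in rank zero.

\subsection{The Vertical Wall and the Walls on the Right}

Let $r>0$ and put $\zeta(a)=rd_a-dr_a$. A potential wall with center $x$ has $r\theta_W=\zeta-x\kappa$. Thus $\lambda(\kappa+\varepsilon\zeta)$ is ample on $M$ for small $\varepsilon>0$.

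For $s\geq\mu$ we consider the objects $F$ of class $v$ such that $F[1]\in\cA_s$ is semistable. Let $U$ be their moduli space on the line $s=\mu$, and $M'$ their moduli space just to the right of it. The derived dual transposes the complexes in $\cA(k)$, as in \cite[Section 3.4]{LZ1}. It therefore identifies the moduli problem for $v$ at $(s,t)$ with that for $v^\vee$ on $X^{op}$ at $(-s,t)$. In particular $M'\simeq M_{X^{op}}(v^\vee)$. This identification preserves $H$ and changes the sign of $\lambda(\zeta)$, so $\lambda(\kappa-\varepsilon\zeta)$ is ample on $M'$.

Variation of GIT gives morphisms
\[M\xrightarrow{\ \pi\ }U\xleftarrow{\ \pi'\ }M',\]
and on both sides $H$ is the pullback of an ample class. By Proposition \ref{package}(4), the stable locus of $U$ is the space $M^\circ$ of slope-stable bundles. Both morphisms are isomorphisms over $M^\circ$. By Lemmas \ref{count}, \ref{sameslope} and \ref{points}, $M^\circ$ is non-empty unless $r=m=1$. In that case $H$ defines the Hilbert--Chow morphism. So $H$ is always big.

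\begin{proposition}\label{vertical}
The following are equivalent.
\begin{enumerate}
\item The vertical line is an actual wall.
\item $H$ is not ample on $M$.
\item Either $v+p$ is the class of a slope-semistable sheaf, or $v$ is a sum of two non-proportional classes of slope-semistable sheaves of slope $\mu$.
\end{enumerate}
These conditions do not depend on $X$, and they hold when $r=1$.
\end{proposition}

\begin{proof}
Let $P$ be a point of $E$. A torsion-free sheaf $G$ has $\Ext^2(G,P)=0$, so
\begin{equation}\label{hom}
\dim\Hom(G,P)=\operatorname{rk}G+\dim\Ext^1(P(3),G).
\end{equation}
Taking kernels, we can therefore always subtract $p$ from the class of a slope-semistable sheaf.

If 3 fails, it follows from this and Proposition \ref{package}(4) that all stable factors on the vertical line are proportional to $v$. So 1 fails. If 1 fails, then $M=M'$ and both $\lambda(\kappa\pm\varepsilon\zeta)$ are ample. So 2 fails. It remains to deduce 2 from 3.

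Suppose first that $v=[A]+[B]$ is a decomposition as in 3, and that $H$ is ample. Choose sections $f_i$ and $f'_j$ generating $k\lambda(\kappa+\varepsilon\zeta)$ and $k\lambda(\kappa-\varepsilon\zeta)$, for a suitable $k$. By Lemmas \ref{count} and \ref{sameslope}, sections on $\fM$ extend uniquely to the stack of slope-semistable sheaves. All $f_i$ and $f'_j$ vanish at $A\oplus B$, because scaling $A$ acts there with nonzero weight. The products $f_if'_j$ generate $2kH$ on $M$. So every section of a positive multiple of $H$ has a power in the ideal they generate, and hence vanishes at $A\oplus B$. This is absurd, since $A\oplus B$ is semistable on the vertical line.

Suppose next that $F'$ is slope-semistable of class $v+p$. If it is not slope-stable, write $v+p=a+b$ accordingly. One of the decompositions $(a-p)+b$ and $a+(b-p)$ is non-proportional, and we are in the previous case.

So let $F'$ be slope-stable. If $r\geq2$, then $\dim\Hom(F',P)\geq2$ by \eqref{hom}. If $r=1$, twist so that $v=(1,0,-n)$, where $n\geq2$. Choose $F''\subset\cO$ of class $v+2p$, and take for $F'$ the kernel of a surjection $F''\to P(3)$. Then \eqref{hom} again gives $\dim\Hom(F',P)\geq2$.

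In either case, the kernels of the nonzero maps $F'\to P$ form a family of slope-stable sheaves over a projective space of positive dimension. They are pairwise non-isomorphic, because an isomorphism extends to the stable bundle $F'^{**}$, where it is a scalar. They all have the same stable factors on the vertical line. So $\pi$ contracts a curve, and $H$ is not ample.

Condition 3 is independent of $X$ by Corollary \ref{transfer}.
\end{proof}

In rank one we twist so that $v=(1,0,-n)$, and we define $\Delta$ by
\begin{equation}\label{delta}
\lambda(\zeta)=-\tfrac12(3H+\Delta).
\end{equation}
On $\PP$ this is the divisor of non-reduced subschemes, as follows from $\det\cO^{[n]}=-\frac\Delta2$. Hence $H^{2n-1}\Delta=0$ on every plane, by Proposition \ref{invariance}. Let $\Delta'$ be the corresponding class on $M'\simeq\Hilb^nX^{op}$.

\begin{lemma}\label{rankone}
If $r=1$ and $m\geq3$, then $\pi$ and $\pi'$ contract no divisor. The resulting isomorphism in codimension one $M\dashrightarrow M'$ identifies $\Delta'$ with $-\Delta$.
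\end{lemma}

\begin{proof}
For a reduced irreducible component $C$ of $E$, let $D_C\subset M$ be the set of $F$ such that $F_E$ fails to be locally free somewhere on $C$. By Lemma \ref{points}(2), the complement of $M^\circ$ is the union of the $D_C$ and a subset of codimension at least $m-1\geq2$.

The set $D_C$ is the image of the space of triples $(x,F',[f])$ with $x\in C$, $F'\in\Hilb^{n-1}X$ and $0\neq f:F'\to P_x(3)$. This space is projective over $C\times\Hilb^{n-1}X$, and its fibers are non-empty projective spaces. So its fiber over each $x\in C$ is connected. By Lemma \ref{points}(1), that fiber is also smooth of dimension $2n-2$. Hence $D_C$ is irreducible.

Let $\widetilde F$ be the derived pullback of $F_E$ to the normalization $\widetilde C$. It is a two-term complex of bundles which is generically a line bundle, so it is a sheaf of rank one. Its determinant has degree zero and does not depend on $F$. Choose a line bundle $N$ such that $\det\widetilde F\otimes N$ has no cohomology. Then $\widetilde F\otimes N$ has cohomology exactly when $\widetilde F$ has torsion, that is, when $F\in D_C$. Thus $D_C$ supports a determinantal divisor of class $\lambda(\theta)$, where
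\[\theta(a)=\chi(\widetilde C,\widetilde a\otimes N)=c_a\deg C .\]
So $D_C$ is a positive multiple of $H$, and it is not contracted by $\pi$. The same holds for $\pi'$.

The classes $\lambda(\zeta)$ on $M$ and on $M'$ are $-\frac12(3H+\Delta)$ and $\frac12(3H+\Delta')$. They agree on $M^\circ$, so they differ by a combination of the $D_C$. Hence $\Delta+\Delta'$ is a multiple of $H$. Intersection with $H^{2n-1}$ can be computed after pushing forward to $U$, so it is the same on $M$ and on $M'$. It vanishes on $\Delta$ and $\Delta'$, but not on $H$. Therefore $\Delta+\Delta'=0$.
\end{proof}

\begin{theorem}\label{right}
Statements 1, 3(b) and 3(c) of Theorem \ref{main} hold for $r>0$.
\end{theorem}

\begin{proof}
The actual walls are independent of $X$, by Proposition \ref{vertical} and by Theorem \ref{left} applied to $v$ and to $v^\vee$. One edge of the nef cone is $D_W$ for the largest actual wall $W$ on the left. If the vertical line is an actual wall, the other edge is $H$. Otherwise $M=M'$, and the other edge is $\lambda(-\theta_W)$ for the largest actual wall $W$ on the right. This proves 1.

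For $m=1$, statement 3(b) is known; see the introduction of \cite{CHW}. Let $r=1$ and $m=2$. By Lemma \ref{points}(2), the bundles $F'$ of class $v+2p$ form a non-empty family of dimension $2n-4$. Consider the kernels of the surjections $F'\to T$ with $T$ off $E$. Here $T$ has two parameters, and the surjection varies in a $\mathbf P^1$. The kernel determines all these data, so we obtain a divisor in $M$. The morphism $\pi$ contracts each $\mathbf P^1$. This divisor is thus exceptional, and it spans the edge of the effective cone beyond $H$.

Now let $rm\geq3$. If $r\geq2$, the complement of $M^\circ$ has codimension at least two in $M$ and in $M'$, by Lemmas \ref{count}, \ref{sameslope} and \ref{points}. So $M\dashrightarrow M'$ is an isomorphism in codimension one which respects $\lambda$. If $r=1$, use Lemma \ref{rankone}. In both cases the classes just on one side of $H$ are ample on $M$, and those just on the other side are ample on $M'$. Since $K_M=-3H$, the map is a flop when $H$ is not ample, and an isomorphism otherwise.

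An isomorphism in codimension one preserves effective cones and Mori chambers. So Theorem \ref{left} for $M$ and for $M'$, together with Proposition \ref{vertical}, gives the bijection with the Mori walls.

Finally let $m=\infty$. The sheaves given by Proposition \ref{sheaf} on $X^{op}$ are then bundles, so they define points of $M^\circ$. There the base loci on $M$ and on $M'$ agree. Hence the stable base locus on $M$ changes at every actual wall on the right. It also changes at $H$ when $H$ is an edge of the nef cone.
\end{proof}

\section{Examples}

\subsection{Deformed Hilbert schemes}\label{hilb}

\begin{proof}[Proof of Theorem \ref{mainhilb}]
The nef cone of $\Hilb^n\PP$ is as stated \cite{ABCH}, so by Theorem \ref{main} the same holds for every $X$. The class $-K=3H$ is big and lies on its boundary.

By \eqref{delta}, a left wall with center $-(y+\frac32)$ has $D_W=yH-\frac\Delta2$. For $m\leq2$, the exceptional divisor is orthogonal to $H^{2n-1}$ and lies beyond $H$. So it is a positive multiple of $\Delta$, and the cone spanned by $H$ and $\Delta$ is a single Mori chamber. For $m\geq3$, the left walls for $X$ and for $X^{op}$ coincide. A right wall with center $y+\frac32$ gives the class $yH-\frac{\Delta'}2$, which is $yH+\frac\Delta2$ by Lemma \ref{rankone}.
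\end{proof}

For example, when $n=2$ and $m\geq3$, the effective cone is spanned by $H\pm\frac\Delta2$. It has two chambers, separated by $H$.

\begin{remark}\label{correction}
In \cite[Section 3.4]{LZ1}, the finiteness of the S-equivalence classes on the vertical wall is inferred from the fact that the groups $\Ext^1$ between stable factors have dimension at most one. This does not follow once there are three factors. For $n=2$, the sheaf $F'=\ker(\cO\to P(3))$ has $\dim\Hom(F',P)=2$ by \eqref{hom}. The kernels of these maps form a contracted line, with factors $\cO[1]$, $P(3)$ and $P$.

The symmetry of the effective cone found in \cite{LZ1} is correct, but no automorphism of $\Hilb^nX$ induces it. An automorphism fixes the edge $H$ of the nef cone, hence fixes both edges, and so acts trivially on $N^1$.
\end{remark}

\subsection{Mori dream spaces}\label{mds}

\begin{proof}[Proof of Theorem \ref{mainmds}]
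If $r>0$, then $M$ is locally factorial with canonical singularities, and $-K_M$ is nef and big. So $M$ is log Fano, and \cite{BCHM} applies.

Let $r=0$. By Proposition \ref{models} and Theorem \ref{left}, the closed movable cone is the union of the nef cones of finitely many small $\mathbb Q$-factorial modifications of $M$. Every edge of these cones other than $H$ is semiample, being pulled back from some $M_W(v)$. So $M$ is a Mori dream space if and only if $H$ is semiample.

Suppose $m<\infty$ and let $F\in M$. The module $F[g^{-1}]_0$ is torsion over the center of $S[g^{-1}]_0$, so $\Hom(F,T)=0$ for some $T$ off $E$. Also $\Ext^2(F,T)=0$ by purity, and $\chi(F,T)=0$. Hence $\RHom(F,T)=0$. The canonical section of $\det\RHom(\mathcal F,T)^{-1}=\frac mcH$ is then nonzero at $F$. So $H$ is semiample.

Now let $E$ be smooth and $\sigma$ a translation of infinite order. The argument resembles the one for $-K$ on the blow-up of $\PP$ in nine very general points. The class $p$ restricts to $[\cO_x]-[\cO_{\sigma^{\pm3}x}]$, which has infinite order. So $K(X)\to K(E)$ is injective.

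For general $F$, the restriction $F_E$ is a torsion sheaf by Lemma \ref{points}(3). By \eqref{traceless}, its support $Z$ is general in the linear system $|\det F_E|$. Choose $F$ very general. Then $Z=\sum x_i$ is reduced, and $\sum n_i[\cO_{x_i}]$ lies in the countable image of $K(X)$ only if all the $n_i$ are equal.

Suppose that $H$ is semiample. As it is not big, $F$ belongs to a family $\mathcal F$ of semistable sheaves over a smooth projective curve $C$, with $C\to M$ non-constant and $H\cdot C=0$. The line bundle $\det\mathcal F_E$ on $C\times E$ is the exterior product of a multiple of $H|_C$ with $\det F_E$. Its canonical section is nonzero, so its divisor is $C\times Z$.

Let $w\in K(X)$ be the class of $R\Gamma(C,\mathcal F)$. Its restriction to $E$ is represented by a complex supported on $Z$, and is therefore a multiple of $[F_E]$. By injectivity, $w$ is a multiple of $v$. Riemann--Roch on $C$ now gives $\lambda(\theta)\cdot C=-\theta(w)=0$ for all $\theta\in v^\perp$. This is impossible, since some $\lambda(\theta)$ is ample.
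\end{proof}

\end{document}
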